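\documentclass[a4paper,10pt,notitlepage]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\err}{\operatorname{err}}

\begin{document}

\title{Tiling with many punctures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Gruslys, Leader and Tan proved that every finite subset of $\Z$ tiles $\Z^d$ for some $d$. By work of Metrebian and Cambie, $d=3$ is enough for an interval with one point removed. We determine how many points can be removed before the dimension has to grow. An interval of $N$ points with any $g\le 2N/3$ of them removed tiles $\Z^d$ for some $d=O(\log N/\log(N/g))$, and this is best possible. In particular, $N^{1-\varepsilon}$ arbitrary punctures need only $O(1/\varepsilon)$ dimensions. We also show that random punctures have the same threshold for bounded dimension, and that almost every subset of an interval of $N$ points needs more than $\frac12\log\log N$ dimensions.
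\end{abstract}

\section{Introduction}

By a \emph{tile} we mean a non-empty finite set $T\subset\Z^n$. For $d\ge n$, a \emph{copy} of $T$ in $\Z^d$ is the image of $T\times\{0\}^{d-n}$ under a symmetry of the lattice, and $T$ \emph{tiles} $\Z^d$ if $\Z^d$ is a disjoint union of copies. Tilings of $\Z^d$ can be stacked to give tilings of $\Z^{d+1}$, so the quantity of interest is the least such $d$. We call it the \emph{tiling dimension} $d(T)$. For instance, \texttt{XX.XX} has tiling dimension 2 and \texttt{XXX.XXX} has tiling dimension 3.

Gruslys, Leader and Tan \cite{glt} proved Chalcraft's conjecture that $d(T)$ is always finite. For a tile inside a cube of $N$ points, their argument gives a bound of the form $\exp(O(\log^2N))$. They asked whether $d(T)$ tends to infinity for a long interval with its middle point removed. Metrebian \cite{met} showed that it is at most 4, and Cambie \cite{cam} showed that it is at most 3, wherever the puncture is. On the other hand, there are one-dimensional tiles with arbitrarily large tiling dimension \cite{glt,cam}. These examples are specially designed, with evenly spaced gaps. This leaves open which of the two kinds of behaviour is the usual one:

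\begin{question}
How many points can be removed from an interval before the tiling dimension has to grow? Does it grow for a typical tile?
\end{question}

We answer both parts. Suppose that a proportion $\beta$ of $N$ points is removed. The relevant parameter turns out to be
\[\rho=\frac{\log N}{\log(1/\beta)},\]
so that $\beta^\rho=1/N$. Logarithms are natural unless a base is shown.

\begin{thm}\label{worst}
There is an absolute constant $C$ with the following property. Let $1\le g\le 2N/3$ and $\rho=\log N/\log(N/g)$. Then every tile $T$ obtained from an interval of $N$ points by removing at most $g$ of them has $d(T)\le C\rho$, and some such tile has $d(T)\ge\rho/6$.
\end{thm}

Thus the dimension stays bounded not just for one puncture, but for $N^{0.99}$ punctures in arbitrary positions. The proof also applies to cuboids in $\Z^n$.

Our second result concerns random tiles. An event holds \emph{with high probability} if its probability tends to 1 as $N\to\infty$.

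\begin{thm}\label{random}
Let $\beta=\beta(N)\in(0,1/2]$ be such that $\rho\to\infty$. Form $T$ from an interval of $N$ points by removing each point independently with probability $\beta$. Then, with high probability,
\[\tfrac12\log\rho<d(T)\le 2C\rho.\]
In particular, all but $o(2^N)$ subsets $T$ of $\{1,\ldots,N\}$ have $d(T)>\frac12\log\log N$.
\end{thm}

So for every fixed $d$, almost no one-dimensional tile tiles $\Z^d$. The two theorems together locate the threshold.

\begin{cor}\label{threshold}
Let $\beta=\beta(N)\in(0,1/2]$, and form $T$ by removing points independently as above. There is a fixed $d$ such that $T$ tiles $\Z^d$ with high probability if and only if $\beta\le N^{-\varepsilon}$ for some $\varepsilon>0$ and all large $N$.
\end{cor}

The obstruction behind Theorem \ref{random} applies to packings too. For $\beta=1/2$, we show that the best packing of $\Z^d$ leaves uncovered a proportion between $(1-o(1))3^{-d}$ and $(1+o(1))2^{-d}$. We do not determine the rate at which the tiling dimension of a random tile grows: the gap between $\log\rho$ and $\rho$ remains open.

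We begin with intervals that have at most $N^{1/6}$ punctures, where a short argument gives a tiling of $\Z^9$. We then extend this argument to prove Theorem \ref{worst}, and turn to random tiles last.

We close the introduction with some related work. Our constructions use the strings, holes and special direction of \cite{glt}, which also underlie \cite{met,cam}. Gruslys, Leader and Tomon \cite{gltomon} made that method into a general partition theorem. The lower bound in Theorem \ref{worst} extends a counting argument of Kisisel \cite{kis} and Cambie \cite{cam}. The typical behaviour of tiles has been studied for translational tilings with no extra dimensions; see Benjamini, Kozma and Tzalik \cite{bkt} and Ghosal, Lim and Tzalik \cite{ghosal}.

Two ideas come from further afield. A tiling by one-dimensional tiles resembles a hat guessing strategy, with one player for each direction. Lemma \ref{few} was suggested by the strategies for bipartite graphs in \cite{bhkl}. The use of correlated random inputs to defeat all strategies at once was suggested by the blockers of Alon, Friedgut, Kalai and Kindler \cite{afkk}. For $\beta=1/2$, the correlation that we use is the linearity test of Blum, Luby and Rubinfeld \cite{blr}.

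\section{Preliminaries and the case of few punctures}

The following special case already needs most of the construction.

\begin{thm}\label{nine}
Let $T$ be obtained from an interval of $N$ points by removing at most $N^{1/6}$ of them. Then $T$ tiles $\Z^9$.
\end{thm}

We set up the tools in the generality needed later. Let $T$ be obtained from a cuboid of $N$ points in $\Z^n$ by removing $g$ points, and let $t=|T|$. We may assume that $g\ge1$ and $t\ge2$. The translates of the cuboid by a suitable lattice partition $\Z^n$. Let $G$ be the quotient of $\Z^n$ by this lattice, so that $G=\Z_N$ when $n=1$. We also regard $T$ as a subset of $G$, and write $H=G\setminus T$ and $[k]=\{1,\ldots,k\}$.

A \emph{string} in $G^m$ is a set obtained by fixing all coordinates but one, and letting that one run over a translate of $T$. Its preimage in $\Z^{nm}$ is a disjoint union of copies of $T$. A set $S\subset G^m$ is a \emph{hole} if its complement is a disjoint union of strings, and we say that these strings \emph{leave} $S$. For example, the whole space is a hole, and each translate of $H$ is a hole in $G$. In this section and the next, $X$, $Y$ and $Z$ denote powers of $G$.

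\begin{prop}\label{fibre}
Let $S$ be a hole in $X$, and for each $x\in S$ let $S_x$ be a hole in $Y$. Then $\bigcup_{x\in S}\{x\}\times S_x$ is a hole in $X\times Y$. In particular, products of holes are holes.
\end{prop}

\begin{proof}
Leave $S$ in every slice $X\times\{y\}$. Then leave $S_x$ in $\{x\}\times Y$ for each $x\in S$.
\end{proof}

Our aim is to show that $T$ tiles as soon as there are enough pairwise disjoint holes. As in \cite{glt}, copies of $T$ in one special direction will occupy $1\pmod t$ of these holes in each slice. We must then fill the rest of the slice, so we need unions of holes to be holes. We start by finding one union that works.

\begin{lemma}\label{oneunion}
Let $i\ge0$, and suppose that $Y$ contains $iN$ disjoint holes. Then $Y\times G$ contains $it+1$ disjoint holes whose union is also a hole.
\end{lemma}

\begin{proof}
Label the given holes $F_{l,a}$, for $l\in[i]$ and $a\in G$. For $l\in[i]$ and $u\in T$, let
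\[Q_{l,u}=\bigcup_{a\in G}F_{l,a}\times\{a+u\}.\]
Let $a(y)=a$ if $y\in F_{l,a}$ for some $l$, and let $a(y)=0$ if $y$ is in none of the given holes. Put $Q_0=\bigcup_{y\in Y}\{y\}\times(H+a(y))$. These $it+1$ sets are disjoint, and they are holes by Proposition \ref{fibre}. Their union meets each $\{y\}\times G$ in either $\{y\}\times G$ or $\{y\}\times H$, so it is a hole too.
\end{proof}

The next lemma exchanges this particular union for an arbitrary one. In \cite{glt}, points of a hole are exchanged one at a time, each exchange costing a new dimension. The first paragraph of the proof is a version of that move. The second paragraph performs all the exchanges at once.

\begin{lemma}\label{exchange}
Suppose that $X$ contains disjoint holes $Q_1,\ldots,Q_s$ whose union $Q$ is a hole. Let $D,D'$ be disjoint holes in $Z$, and let $B_1,\ldots,B_s$ be any disjoint holes in $Y$. Then $X\times D'\times(B_1\cup\cdots\cup B_s)$ is a hole in $X\times Z\times Y$.
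\end{lemma}

\begin{proof}
Fix $j\in[s]$. In the slice $X\times\{z\}$ of $X\times Z$, leave $Q$ if $z\in D$, leave $X$ if $z\in D'$, and leave $Q_j$ otherwise. The uncovered set is the disjoint union of
\[R_j=\big((Q\setminus Q_j)\times D\big)\cup(X\times D')\]
and $Q_j\times(Z\setminus D')$. The latter can be filled with strings, so $R_j$ is a hole.

Now, in the slice $X\times Z\times\{y\}$, leave $R_j$ if $y\in B_j$, and leave $Q\times D$ if $y$ is in no $B_j$. The uncovered set is the disjoint union of $X\times D'\times(B_1\cup\cdots\cup B_s)$ and the sets $Q_j\times D\times(Y\setminus B_j)$ for $j\in[s]$. Each of the latter can be filled with strings.
\end{proof}

We can now add the special direction.

\begin{prop}\label{reduction}
If $G^m$ contains $N^2$ disjoint holes and $G^{m'}$ contains two disjoint holes, then $T$ tiles $\Z^{n(2m+m'+2)}$.
\end{prop}

\begin{proof}
As observed in \cite{glt}, there is a function $w\colon\Z^n\to\{0,\ldots,t-1\}$ such that
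\[s(z):=\sum_{u\in T}w(z-u)\equiv1\pmod t\qquad\text{for all }z\in\Z^n.\]
Indeed, let $u_0$ be the lexicographically least point of $T$. If we take finitely many of these congruences in lexicographic order of $z$, then each contains an unknown $w(z-u_0)$ that has not appeared before. So every finite set of them can be solved, and $w$ exists by compactness.

Let $Y=G^m$, $X=Y\times G$ and $Z=G^{m'}$. Choose disjoint holes $D,D'$ in $Z$, and disjoint holes $B_{a,l}$ in $Y$ for $a\in G$ and $l\in[t-1]$. We work in $X\times Z\times Y\times\Z^n$. For every $v\in\Z^n$, with image $\bar v$ in $G$, and every $l\in[w(v)]$, fill
\[X\times D'\times B_{\bar v,l}\times(T+v)\]
with translates of $T$ in the last factor. These sets are disjoint, because $T+v$ and $T+v'$ are disjoint when $v\ne v'$ and $\bar v=\bar v'$.

In the slice with last coordinate $z$, we have covered $X\times D'\times B$, where $B$ is a union of $s(z)$ of the holes $B_{a,l}$. Here $s(z)=it+1$ with $0\le i<t$. By Lemmas \ref{oneunion} and \ref{exchange}, the rest of the slice can be filled with strings. Taking preimages gives a tiling of $\Z^{n(2m+m'+2)}$.
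\end{proof}

\begin{proof}[Proof of Theorem \ref{nine}]
A translate of $H$ meets at most $g^2$ translates of $H$. Choosing greedily, we find at least $N/g^2\ge N^{2/3}>1$ disjoint translates. Their products give at least $N^2$ disjoint holes in $G^3$. Now apply Proposition \ref{reduction} with $m=3$ and $m'=1$.
\end{proof}

\section{The general case}

We now prove the upper bound in Theorem \ref{worst}, in the following form.

\begin{thm}\label{cuboid}
Let $T$ be obtained from a cuboid of $N$ points in $\Z^n$ by removing $g$ points, where $1\le g\le2N/3$. Let $\rho=\log N/\log(N/g)$. Then
\[d(T)\le n\big(8\rho+O(\log^3(2\rho))\big),\]
where the implied constant is absolute.
\end{thm}

Since $\rho\ge1$ and $\rho$ increases with $g$, this does give the bound in Theorem \ref{worst}. We keep the notation of the previous section, and put $\beta=g/N$.

Once $g$ is much larger than $\sqrt N$, any two translates of $H$ may meet, and then so do any two products of translates. It is no longer obvious that even two disjoint holes exist. It is, however, easy to find many holes that overlap only a little.

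\begin{lemma}\label{thin}
Let $K\ge2$ and $m=\lceil2\log K/\log(1/\beta)\rceil$. There are holes $P_1,\ldots,P_K$ in $G^m$ such that no point lies in more than $2\rho$ of them.
\end{lemma}

\begin{proof}
Let each $P_j$ be a product of $m$ translates of $H$, with all translates chosen independently and uniformly at random. Let $r$ be the least integer greater than $2\rho$. Since $K\le\beta^{-m/2}$, the probability that some point lies in $r$ of the holes is at most $N^m(K\beta^m)^r\le(N\beta^{r/2})^m<1$.
\end{proof}

To pull these holes apart, we need a small number of holes that are really disjoint. We first show how a hole can avoid a given part of the space.

Let $c=\lfloor\rho\rfloor+1$. Some $c$ translates $T_1,\ldots,T_c$ of $T$ cover $G$, since $c$ random translates miss $N\beta^c<1$ points on average. Give each point of $G$ a \emph{colour} $i\in[c]$ such that it lies in $T_i$. The colour of a point of $G^u$ is the sequence of colours of its coordinates.

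\begin{lemma}\label{avoid}
For every set $L\subset[c]^u$ with $|L|<2^u$, there is a hole in $G^u$ containing no point whose colour is in $L$.
\end{lemma}

\begin{proof}
We use induction on $u$. For $u=0$ the set $L$ is empty and there is nothing to prove. For $u\ge1$, let $i$ be a most common first entry of the members of $L$. Each point $x$ of the hole $G\setminus T_i$ has some colour $i'\ne i$, and at most $|L|/2<2^{u-1}$ members of $L$ begin with $i'$. By induction, there is a hole $S_x$ in $G^{u-1}$ that avoids the colours obtained from these members by deleting the first entry. Now apply Proposition \ref{fibre}.
\end{proof}

From now on, let $u$ be the least integer with $2^u>2\rho$. Note that $c<2^u$ and $u=O(\log(2\rho))$.

\begin{lemma}\label{few}
For some $m_0=O(u^3)$, there are $2^u$ disjoint holes in $G^{m_0}$.
\end{lemma}

\begin{proof}
Let $Y=G^u$. A \emph{pattern} is a sequence of length $u$ in which each entry is either a colour from $[c]^u$ or the symbol $*$. There are $(c^u+1)^u\le2^{2u^3}$ patterns, and $\log(1/\beta)\ge\log(3/2)$. So Lemma \ref{thin} gives a space $X=G^{O(u^3)}$ with a hole $P_\kappa$ for each pattern $\kappa$, such that every point lies in fewer than $2^u$ of these holes.

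Let $x\in X$ and $i\in[u]$. By Lemma \ref{avoid}, there is a hole $A_i(x)$ in $Y$ that avoids every colour appearing as the $i$th entry of a pattern $\kappa$ with $x\in P_\kappa$.

For $J\subset[u]$ and $y=(y_1,\ldots,y_u)\in Y^u$, let $\kappa_J(y)$ be the pattern whose $i$th entry is $*$ if $i\in J$, and is the colour of $y_i$ otherwise. Define
\[B_J=\{(x,y)\in X\times Y^u: x\in P_{\kappa_J(y)},\text{ and }y_i\in A_i(x)\text{ for all }i\in J\}.\]
To choose a point of $B_J$, we choose the $y_i$ with $i\notin J$ freely, then choose $x$ from a hole, and then choose the remaining $y_i$ from holes. Hence $B_J$ is a hole, by Proposition \ref{fibre}.

Suppose that $(x,y)\in B_J\cap B_{J'}$ and $i\in J\setminus J'$. Then $x\in P_{\kappa_{J'}(y)}$, and the $i$th entry of $\kappa_{J'}(y)$ is the colour of $y_i$. So $y_i\notin A_i(x)$, contradicting $(x,y)\in B_J$. The $2^u$ holes $B_J$ are therefore disjoint.
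\end{proof}

\begin{proof}[Proof of Theorem \ref{cuboid}]
Apply Lemma \ref{thin} with $K=N^2$ to get holes $P_1,\ldots,P_K$ in $G^{\lceil4\rho\rceil}$. For each point $x$, give the indices $j$ with $x\in P_j$ distinct holes $S_{j,x}$ from Lemma \ref{few}. This is possible because there are fewer than $2^u$ such indices. The sets $\bigcup_{x\in P_j}\{x\}\times S_{j,x}$ are then $N^2$ disjoint holes in $G^{\lceil4\rho\rceil+m_0}$. The result follows from Proposition \ref{reduction}, with $m=\lceil4\rho\rceil+m_0$ and $m'=m_0$.
\end{proof}

It remains to give the example for Theorem \ref{worst}. The case $m=3$ below is the tile \texttt{XX.XX.}$\cdots$\texttt{.XX} considered in \cite{kis,cam}.

Let $m=\max\{3,\lceil N/g\rceil\}$, and let $T$ be $[N]$ with the multiples of $m$ less than $N$ removed. At most $g$ points have been removed, and $|T|\ge2N/3$. Suppose that $T$ tiles $\Z^d$, and partition $\Z^d$ into cubes of side $m$. If a copy of $T$ meets a cube but has neither of its two end points there, then it meets the cube in exactly $m-1$ points. As $m^d$ is not a multiple of $m-1$, every cube contains an end point. The end points have density $2/|T|$, so $m^d\ge N/3$.

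Now $m\le2N/g\le(N/g)^3$. For $N\ge9$ we have $N/3\ge\sqrt N$, and so $d\ge\rho/6$. For $N<9$ the same bound holds because $\rho<6$. This completes the proof of Theorem \ref{worst}.

\section{The random case}

We will deduce Theorem \ref{random} from a statement about \emph{packings}, that is, families of disjoint copies. The proportion of $\Z^d$ that a packing leaves uncovered means the lower limit of the proportion in $[-L,L]^d$ as $L\to\infty$.

\begin{thm}\label{packing}
Let $\beta$, $\rho$ and $T$ be as in Theorem \ref{random}. Let $q$ be the least prime with $q\ge1/\beta$, and let $d=d(N)$ satisfy $1\le d\le\frac12\log\rho$. With high probability, every packing of $\Z^d$ by copies of $T$ leaves uncovered a proportion at least $(1-o(1))(q+1)^{-d}$.
\end{thm}

For comparison, the packing that leaves the hole $H^d$ misses a proportion $(1+o(1))\beta^d$ with high probability. If $d$ is fixed and $\beta\to0$, then $q\sim1/\beta$, so this simple packing is asymptotically optimal.

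Here is the idea when $\beta=1/2$. If $\xi$ and $\xi'$ are independent random bits, then $\xi$, $\xi'$ and $\xi+\xi'$ are each unbiased, but their sum is even. Suppose that we could find three slices of a tiling in which every copy in the last direction showed such a triple. On adding the slices mod 2, these copies would cancel. We would lose one dimension, at the price of tripling the number of copies on each line, and after $d$ steps we would have $0=1$.

Such slices need not exist. We will show instead that the slices which do exist are a fair sample of slices with freshly chosen bits, and add three of those. The difficulty is that the tiling is chosen after $T$. To deal with it, we look only at a grid whose last side is much longer than the product of the others. The copies in the last direction can then be placed in so few ways that a union bound applies.

We start with the version of the three bits that works for any $\beta$. An \emph{$r$-letter} is a pair $(\eta,\xi)\in\{0,1\}\times\F_q^r$. In a \emph{random} $r$-letter, $\xi$ is uniform, and independently $\eta=1$ with probability $(1-\beta)/(1-1/q)\le1$. A linear form $\lambda$ on $\F_q^r$ \emph{reads} the letter as 1 if $\eta=1$ and $\lambda(\xi)\ne0$, and as 0 otherwise. Thus a non-zero form reads a random letter as 1 with probability $1-\beta$.

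Let $a=(a_0,a_1)$ run over representatives of the $q+1$ one-dimensional subspaces of $\F_q^2$. Write a $2r$-letter as $(\eta,\xi,\xi')$, and let $\pi_a(\eta,\xi,\xi')=(\eta,a_0\xi+a_1\xi')$.

\begin{prop}\label{test}
Each $\pi_a$ takes a random $2r$-letter to a random $r$-letter. Reading $\pi_a(x)$ by $\lambda$ is the same as reading $x$ by a linear form that depends only on $\lambda$ and $a$. For any $x$ and $\lambda$, the readings of the $q+1$ letters $\pi_a(x)$ by $\lambda$ have sum $0$ or $q$.
\end{prop}

\begin{proof}
The first two statements hold because $(\xi,\xi')\mapsto a_0\xi+a_1\xi'$ is linear and surjective. For the last, $a_0\lambda(\xi)+a_1\lambda(\xi')$ vanishes either for every $a$ or for exactly one.
\end{proof}

We next fix some parameters. Throughout, $N$ is large. Let
\[P=\lceil(q+1)^d\log^2N\rceil,\qquad\delta=1/P,\qquad M=P^{3\cdot5^d}.\]
For $1\le j\le d$, let $n_j=P^{12\cdot5^{j-1}}$ and $X_j=[n_1]\times\cdots\times[n_j]$, and let $X_0$ be a single point. Then $n_j=P^{12}|X_{j-1}|^4$ and $n_j\le M/P^3$.

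Bertrand's postulate gives $q+1\le3/\beta\le\beta^{-3}$, so $\log(q+1)\le3(\log N)/\rho$. Also $5^d\le\rho^{0.81}$. Since $\rho\to\infty$ and $\rho\le\log_2N$, we have
\[(d+1)\log M=O\Big(\rho^{0.81}\log^2\rho\,\Big(\frac{\log N}{\rho}+\log\log N\Big)\Big)=o(\log N).\]
Hence $M^{d+1}\le N$. Finally, for $0\le j\le d$, let $r_j=2^{d-j}$ and $k_j=6(q+1)^{d-j}$, noting that $k_j\le P$. For $1\le j\le d$, define
\[s_j=k_j|X_{j-1}|,\qquad R_d=\lceil N/M^d\rceil,\qquad R_{j-1}=MR_j+s_j.\]
As $s_j\le M$, we have $R_jM^j\le2N+dM^d\le3N$ for every $j$.

A \emph{$j$-block} is an array of cells indexed by $\{0,\ldots,M-1\}^j$. A \emph{dictionary} of level $j$ consists of $R_j$ such blocks, with an independent random $r_j$-letter in every cell. For $1\le i\le j$, a \emph{word} in direction $i$ consists of a linear form on $\F_q^{r_j}$ together with $n_i$ consecutive cells, in either order, along a line in direction $i$ in one of the blocks. Reading the letters in these cells gives a function $[n_i]\to\{0,1\}$. The set of words does not depend on the letters; only their readings do.

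A \emph{scheme} of level $j$ assigns to each line of $X_j$ in direction $i$, for each $i\le j$, a list of at most $k_j$ words in direction $i$. Its \emph{value} at a point is the sum mod $q$ of the readings, at that point, of all the words on the $j$ lines through it. Its \emph{error} is the proportion of points of $X_j$ at which the value is not 1. Let $D_j(\omega)$ be the least error of a scheme, given the dictionary $\omega$. Since $X_0$ has no lines, $D_0=1$.

We may generate $T$ from a dictionary $\omega$ of level $d$. Number the blocks $0,\ldots,R_d-1$, and give the cell $(c_1,\ldots,c_d)$ of block $b$ the number $p=c_1+c_2M+\cdots+c_dM^{d-1}+bM^d$. Let $T$ be the set of $p\in\{0,\ldots,N-1\}$ whose letter is read as 1 by the identity form. This has the required distribution, and $|T|\ge N/3$ with high probability.

\begin{lemma}\label{toscheme}
If $|T|\ge N/3$, then every packing of $\Z^d$ leaves uncovered a proportion at least $D_d(\omega)-\delta$.
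\end{lemma}

\begin{proof}
Write each copy in the packing as $\{v+\sigma pe_i:p\in T\}$, where $v\in\Z^d$, $\sigma=\pm1$ and $e_i$ is a standard basis vector. Call the point $v+\sigma pe_i$ of this copy \emph{awkward} if $p\ge N-M^d$, or if the digit $c_i$ of $p$ satisfies $c_i<n_i$ or $c_i\ge M-n_i$. Each copy has at most $M^d+4N/P^3\le\delta|T|$ awkward points.

Fix $z\in\Z^d$, and identify $y\in X_d$ with $z+(y_1,My_2,\ldots,M^{d-1}y_d)$. Consider a line of $X_d$ in direction $i$, and a copy in the same direction with a point on that line that is not awkward. The values of $p$ along the line all lie in $\{0,\ldots,N-1\}$. They differ only in the digit $c_i$, which takes consecutive values. So the indicator function of the copy on this line is the reading of a word. Assign this word to the line, and do the same for all such lines and copies.

The copies assigned to a line are disjoint, and lie in an interval of fewer than $2N$ points. There are therefore at most $6=k_d$ of them, and we have defined a scheme. Its value is 1 at each covered point that is not awkward. So a proportion at least $D_d(\omega)$ of the points of the grid are uncovered or awkward. Averaging over $z$ in a large cube gives the result.
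\end{proof}

It remains to bound $D_j$ from below, one level at a time. Fix $j\in[d]$ and a dictionary $\omega$ of level $j$, and write $X=X_{j-1}$ and $s=s_j$. By fixing the last coordinate, cut each block into $M$ blocks of dimension $j-1$, which we call \emph{sheets}. A word in a direction $i<j$ lies in a single sheet. A word in direction $j$ has at most one cell in each sheet.

We form a dictionary $\omega'$ of level $j-1$ from the $MR_j$ sheets of $\omega$ as follows. Extend each letter $(\eta,\xi)$ to $(\eta,\xi,\xi')$ with an independent uniform $\xi'$, and add $s$ new sheets of independent random $r_{j-1}$-letters. If $\omega$ is random then $\omega'$ has the correct distribution. Let
\[\Delta(\omega)=\E\big(D_{j-1}(\omega')\mid\omega\big).\]

Let $V$ be an assignment of at most $k_j$ words to each line of $X_j$ in direction $j$, so that $V$ has at most $s$ words. There are at most $6Nq^{2^d}<e^P-1$ words in direction $j$, since $2^d\log q\le(q+1)^d$. So there are at most $e^{sP}$ choices for $V$.

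For $y\in[n_j]$, the \emph{window} $W(V,y)$ is the set of sheets that contain the $y$th cell of some word of $V$. Each window has at most $s$ sheets, and each sheet lies in $W(V,y)$ for at most $s$ values of $y$. The contribution of $V$ to the value on the slice $X\times\{y\}$ depends only on the letters in the window. If these letters are $b$, we write the contribution as $h_{V,y}(b)\colon X\to\Z_q$.

Finally, let $f\colon X\to\Z_q$, and let $\nu$ be a collection of sheets filled with $r_j$-letters. Consider all ways of assigning at most $k_j$ words from $\nu$ to each line of $X$, in the direction of that line. Let $\err(f,\nu)$ be the least possible proportion of points at which the resulting value differs from $f$.

The next lemma is the step in which we add up slices with fresh letters.

\begin{lemma}\label{fresh}
Fix $\omega$, $V$ and $y$, and let $\nu$ be a set of sheets of $\omega$ outside $W(V,y)$. Let $b$ be a filling of $W(V,y)$ with new independent random $r_j$-letters. Then
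\[\E_b\,\err\big(1-h_{V,y}(b),\,\nu\cup b\big)\ge\frac{\Delta(\omega)}{q+1}.\]
\end{lemma}

\begin{proof}
Match the sheets of $W(V,y)$ with distinct new sheets of $\omega'$. Let $b^a$ be the filling obtained by applying $\pi_a$ to every letter of those new sheets. By Proposition \ref{test}, each $b^a$ has the same distribution as $b$, and $\sum_ah_{V,y}(b^a)=0$ in $\Z_q$. Hence
\[\sum_a\big(1-h_{V,y}(b^a)\big)=q+1=1\quad\text{in }\Z_q.\]

For each $a$, choose an assignment that attains $\err(1-h_{V,y}(b^a),\nu\cup b^a)$. Every word from $\nu$ or from $b^a$ has the same reading as some word from $\omega'$. Joining the $q+1$ lists on each line therefore gives a scheme of level $j-1$, because $(q+1)k_j=k_{j-1}$. Its value is 1 wherever all $q+1$ assignments are correct. So
\[D_{j-1}(\omega')\le\sum_a\err\big(1-h_{V,y}(b^a),\,\nu\cup b^a\big),\]
and we take expectations with $\omega$ fixed.
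\end{proof}

We now compare fresh letters with the letters that are really there. We use Hoeffding's inequality \cite{hoe}: the average of $\ell$ independent random variables in $[0,1]$ falls more than $\delta$ below its mean with probability at most $e^{-2\delta^2\ell}$, and the same holds for rising above it.

\begin{lemma}\label{step}
With probability at least $1-3\delta$, we have $D_j(\omega)\ge\Delta(\omega)/(q+1)-2\delta$.
\end{lemma}

\begin{proof}
Let $\ell=sP^3$, so that $e^{-2\delta^2\ell}=e^{-2sP}$. Choose $y_1,\ldots,y_\ell$ uniformly from $[n_j]$, independently of each other and of $\omega$.

First condition on $y_1,\ldots,y_\ell$, and fix any $V$ for which the windows $W(V,y_i)$ are pairwise disjoint. Let $b_i$ be the filling of $W(V,y_i)$ in $\omega$, let $\nu$ consist of all sheets outside these $\ell$ windows, and put
\[Z_{V,i}=\err\big(1-h_{V,y_i}(b_i),\,\nu\cup b_i\big).\]
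Given the letters of $\nu$, the variables $Z_{V,1},\ldots,Z_{V,\ell}$ are independent. Their conditional means depend only on $\nu$. By Lemma \ref{fresh}, these means are at least $\Delta(\omega)/(q+1)$ for every $\omega$ that extends $\nu$. Hence
\begin{equation}\label{sample}
\frac1\ell\sum_{i=1}^\ell Z_{V,i}\ge\frac{\Delta(\omega)}{q+1}-\delta
\end{equation}
fails with probability at most $e^{-2sP}$. There are at most $e^{sP}$ choices of $V$. So with probability at least $1-e^{-sP}\ge1-\delta$, inequality \eqref{sample} holds for every $V$ whose $\ell$ windows are disjoint.

Next condition on $\omega$ instead, and fix a scheme with error $D_j(\omega)$. Let $V$ now be its part in direction $j$, and let $e(y)$ be its error on the slice $X\times\{y\}$. The mean of $e(y)$ over $y\in[n_j]$ is $D_j(\omega)$. So with probability at least $1-\delta$,
\begin{equation}\label{average}
\frac1\ell\sum_{i=1}^\ell e(y_i)\le D_j(\omega)+\delta.
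\end{equation}
Let $U(y)$ consist of $W(V,y)$ together with the sheets used by the words on lines inside $X\times\{y\}$. There are at most $(j-1)|X|$ such lines, so $|U(y)|\le ds$. Each sheet lies in at most $s$ windows. Therefore the probability that $U(y_i)$ meets $W(V,y_{i'})$ for some $i\ne i'$ is at most
\[\frac{\ell^2\cdot ds\cdot s}{n_j}=\frac{ds^4P^6}{P^{12}|X|^4}\le\frac d{P^2}\le\delta.\]
If this does not happen, then the $\ell$ windows are disjoint, and the lines inside $X\times\{y_i\}$ use only words from $\nu\cup b_i$. It follows that $e(y_i)\ge Z_{V,i}$ for each $i$.

With probability at least $1-3\delta$, this last conclusion holds together with \eqref{sample} and \eqref{average}. Combining the three proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{packing}]
Write $x_+=\max\{x,0\}$, and let $S_j=\E\big((q+1)^{-j}-D_j\big)_+$. Then $S_0=0$. By Lemma \ref{step} and Jensen's inequality,
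\[S_j\le\frac{\E\big((q+1)^{-(j-1)}-\Delta\big)_+}{q+1}+5\delta\le\frac{S_{j-1}}3+5\delta.\]
Hence $S_d\le8\delta\le8(q+1)^{-d}/\log^2N$. By Markov's inequality, with probability at least $1-8/\log N$ we have
\[D_d\ge(1-1/\log N)(q+1)^{-d}.\]
Since $\delta=o((q+1)^{-d})$, the theorem follows from Lemma \ref{toscheme}.
\end{proof}

The lower bound in Theorem \ref{random} is now immediate, on taking $d=\lfloor\frac12\log\rho\rfloor$. For the upper bound, note that $\beta N=N^{1-1/\rho}\to\infty$, so with high probability at most $4\beta N/3\le2N/3$ points are removed. Since $\log(3/(4\beta))\ge\frac12\log(1/\beta)$, Theorem \ref{worst} gives $d(T)\le2C\rho$.

Finally we deduce Corollary \ref{threshold}. If $\beta\le N^{-\varepsilon}$, where we may take $\varepsilon<1$, then with high probability at most $N^{1-\varepsilon/2}$ points are removed. Theorem \ref{worst} then gives $d(T)\le2C/\varepsilon$. If there is no such $\varepsilon$, then $\rho\to\infty$ along a subsequence, and Theorem \ref{random} applies along it.

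\section{Open problems}

Theorem \ref{random} places the tiling dimension of almost every subset of $[N]$ between $\frac12\log\log N$ and $O(\log N)$. The double logarithm arises because each side of our grid has to be longer than the product of the earlier sides. If Theorem \ref{packing} remained true for $d$ up to a small multiple of $\log N$, the upper bound would be sharp. We expect that it is.

\begin{conj}
There is a constant $c>0$ such that almost every $T\subset[N]$ has $d(T)\ge c\log N$.
\end{conj}

For arbitrary punctures, only the constant factor remains to be found. When $g/N\to0$ and $\rho\to\infty$, our proofs show that the largest tiling dimension lies between $(1-o(1))\rho$ and $(8+o(1))\rho$. At the other end of the range, Theorem \ref{nine} uses nine dimensions, while a single puncture needs at most three \cite{cam}.

\begin{question}
Is there an $\varepsilon>0$ such that every interval of $N$ points with at most $N^\varepsilon$ of them removed tiles $\Z^3$?
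\end{question}

Lastly, Theorem \ref{packing} leaves a gap between $3^{-d}$ and $2^{-d}$ for a uniformly random tile.

\begin{question}
Fix $d\ge2$. Does almost every $T\subset[N]$ have the property that every packing of $\Z^d$ leaves uncovered a proportion at least $2^{-d}-o(1)$?
\end{question}

\end{document}
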